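# Common motion in lattices of coupled Hamiltonian maps: exact cumulants and the role of the coupling range

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of small lattices of Hamiltonian maps, the finite time Lyapunov exponents (FTLEs) of different unstable directions have nearly the same negative skewness. This is called common motion. We prove it for the globally coupled Konishi–Kaneko lattice with many sites and strong coupling, and compute all its cumulants. First we obtain the joint law of the bulk FTLEs in the thermodynamic limit, for every coupling $K$ and time $t$. For large $K$, and $t$ up to a power of $K$, all these exponents fluctuate as one random variable, the time average of the logarithm of the order parameter. Their skewness is $-12\sqrt6\,\zeta(3)/(\pi^3\sqrt t)$. The effect depends on the coupling: with local coupling the spectrum self-averages for every $K$, and the skewness of the mean exponent vanishes as the lattice grows.

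## 1. Introduction

The phase space of a Hamiltonian system with many degrees of freedom cannot be inspected directly, so its dynamics is often read from the distribution of the FTLEs over initial conditions (ICs). Trajectories that linger near regular structures lose part of their instability and give this distribution a left tail. Tomsovic and Lakshminarayan [1] used higher cumulants to detect such sticky motion in the standard map. Manchein, Beims and Rost [2] applied the method in higher dimensions. They found ranges of parameters in which all unstable directions are affected together and equally, which is known as *common motion*.

In [3] the same authors asked whether common motion occurs in Hamiltonian lattices, and whether it depends on the coupling. They simulated the lattices of Konishi and Kaneko [4], mainly with $N=4$ sites, and saw nearly equal negative skewnesses for both local and global coupling. Later studies of this synchronization of exponents [5,6], and of the covariance of FTLEs in chains [7], are also numerical.

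Rigorous work has addressed other questions. It covers compositions of standard maps with large coefficients [8], the exponents of noisy coupled standard maps [9] and, recently, the positive entropy of a single standard map [10]. Mean-field limits of maps have been studied for coupling of order $1/N$ [11]. The global coupling of [4] is of order $N^{-1/2}$, so its mean field stays random. To our knowledge, common motion has not been proved for these lattices in any regime, and no value of its cumulants has been derived.

This work gives such a proof, for the deterministic maps of [3] with many sites.

- For global coupling and every $K$ and $t$, we find the limiting joint law of the order parameter and the bulk FTLEs (Theorem 1).
- For large $K$, the centred bulk FTLEs are asymptotically *the same random variable*. This is stronger than equality of skewnesses, and it gives every joint cumulant (Theorem 4). For small $K$ the two halves of the spectrum are instead anticorrelated (Proposition 2).
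- For local coupling, the fluctuations vanish and the mean exponent becomes Gaussian, for every $K$ (Theorem 5).

Two ideas come from earlier work. Takeuchi et al. and Ginelli et al. [12] argued, and checked numerically, that the bulk spectrum of a globally coupled system is that of one unit forced by the mean field. The creation of a common noise by an $N^{-1/2}$ interaction is known for stochastic particle systems [13].

Section 2 defines the lattices, and Section 3 the distributions and the tools. Section 4 contains the results and proofs. Section 5 summarizes them and states what remains open.

## 2. The coupled map lattices

We multiply the positions and momenta of [3] by $2\pi$, which leaves the Jacobian unchanged. The map is

$$p_j'=p_j+f_j(\theta),\qquad \theta_j'=\theta_j+p_j'\pmod{2\pi},\qquad j=1,\dots,N.$$

For $K>0$, the local coupling (LC) on a ring is

$$f_j=K[\sin(\theta_{j+1}-\theta_j)-\sin(\theta_j-\theta_{j-1})],$$

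and the global coupling (GC) is

$$f_j=\frac{K}{\sqrt{N-1}}\sum_l\sin(\theta_l-\theta_j).$$

The order parameter at time $s$ is

$$Z_{N,s}=(N-1)^{-1/2}\sum_je^{i\theta_j(s)} .$$

It differs from that of [3] only by the factor $\sqrt{N/(N-1)}$.

The ICs $\xi_j=(\theta_j(0),p_j(0))$ are independent and uniform on the torus $\mathbb T^2$. This measure is invariant, and the ICs are the only source of randomness.

Shifting all angles by one constant and all momenta by another changes neither the Jacobians nor $|Z_{N,s}|$. The FTLEs therefore have the same law when the ICs are uniform on the surface of zero total momentum and zero centre of mass considered in [3].

## 3. Common motion and the FTLE distributions

Let $M_t$ be the Jacobian of $t$ iterations, with singular values $\sigma_1\ge\dots\ge\sigma_{2N}$. Since $M_t$ is symplectic, $\sigma_{2N+1-k}=1/\sigma_k$. The FTLEs are

$$\lambda_k=t^{-1}\ln\sigma_k\ge0,\qquad k=1,\dots,N .$$

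The Gram–Schmidt exponents used in simulations have the same long-time limits, but may differ at finite $t$.

The *bulk* of the spectrum is described by

$$Y_N(q)=t\lambda_{\lceil qN\rceil},\qquad 0<q<1.$$

We write $\kappa_n$ for the $n$-th cumulant divided by the $n$-th power of the standard deviation. Thus $\kappa_3$ is the skewness and $\kappa_4$ the excess kurtosis.

We use Weyl's rank inequality [14]:

$$\operatorname{rank}(M-M')\le R\quad\Longrightarrow\quad\sigma_{k+R}(M)\le\sigma_k(M').\tag{1}$$

In particular, the numbers of singular values of $M$ and $M'$ above any level differ by at most $R$.

We also need a single rotor driven by a prescribed sequence $z=(z_0,\dots,z_{t-1})\in\mathbb C^t$:

$$p_{s+1}=p_s+K\operatorname{Im}(z_se^{-i\theta_s}),\qquad\theta_{s+1}=\theta_s+p_{s+1}.\tag{2}$$

Its IC $\xi=(\theta_0,p_0)$ has the uniform law $\mu$. Each step preserves area, so every $\theta_s$ is uniform. Note that $\theta_s$ depends on $z$ only through $z_0,\dots,z_{s-1}$.

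The Jacobian of step $s$ is $A_s=S-a_sP$, where

$$S=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad P=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad a_s=K\operatorname{Re}(z_se^{-i\theta_s}).$$

Put $\ell(z,\xi)=\ln\|A_{t-1}\cdots A_0\|$. Then

$$0\le\ell(z,\xi)\le\sum_s\ln(2+2K|z_s|).\tag{3}$$

Let $Q_q(z)$ be the upper $q$-quantile of $\ell(z,\cdot)$, defined by

$$\mu(\ell>Q_q)\le q\le\mu(\ell\ge Q_q).$$

It is unique, because the law of a continuous function on $\mathbb T^2$ has connected support. Changing a function by at most $\eta$ changes its quantiles by at most $\eta$, so $Q_q$ is continuous in $z$.

Finally, define the $2t\times2t$ correlation matrix

$$G(z)=2\int vv^{T}d\mu,\qquad v=(\cos\theta_0,\sin\theta_0,\dots,\cos\theta_{t-1},\sin\theta_{t-1})^T.$$

Its diagonal $2\times2$ blocks are identity matrices. For $z=0$ we have $\theta_s=\theta_0+sp_0$, so $G(0)=I$. Since $G$ is real analytic, $\det G>0$ almost everywhere. Identifying $\mathbb C^t$ with $\mathbb R^{2t}$, set

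$$\rho(z)=\frac{\exp[-z\cdot G(z)^{-1}z]}{\pi^t\sqrt{\det G(z)}},\qquad \rho_*(z)=\pi^{-t}e^{-|z|^2}.\tag{4}$$

Here $\rho_*$ is the density of $t$ independent standard complex Gaussians.

## 4. Characterizing common motion

### 4.1. The global coupling

We begin with the thermodynamic limit at arbitrary coupling.

**Theorem 1.** *Fix $K>0$ and $t\ge1$. The function $\rho$ is a probability density. Let $Z$ have this density, and put $Y(q)=Q_q(Z)$. For the GC and any $q_1,\dots,q_n\in(0,1)$,*

$$(Z_{N,0},\dots,Z_{N,t-1};\,Y_N(q_1),\dots,Y_N(q_n))\longrightarrow(Z;\,Y(q_1),\dots,Y(q_n))$$

*as $N\to\infty$, in law and with all joint moments. Each $Z_s$ is a standard complex Gaussian, and each $Y(q)$ has positive variance.*

Every bulk cumulant is thus given by integrals over $\mathbb C^t$, and the spectrum does not self-average for any $K$.

*Proof.* **The order parameter.** The force is $f_j=K\operatorname{Im}(Z_{N,s}e^{-i\theta_j})$. Hence every site obeys (2) with $z=Z_N:=(Z_{N,s})_{s<t}$. Introduce the random field $X_N:\mathbb C^t\to\mathbb C^t$,

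$$X_{N,s}(z)=(N-1)^{-1/2}\sum_j e^{i\theta_s(z,\xi_j)} .$$

Then $Z_N=X_N(Z_N)$.

For fixed $z$ the summands are independent and centred, and so are their derivatives in $z$. All of them are bounded on each ball. Every Sobolev norm of $X_N$ on a ball therefore has bounded second moment, and Sobolev embedding gives tightness for locally uniform convergence. By the central limit theorem, $X_N$ converges in law to a continuous centred Gaussian field $X$. The vector $X(z)$ has covariance $G(z)/2$.

The component $X_s$ depends only on $z_0,\dots,z_{s-1}$. The equation $z=X(z)$ is therefore solved uniquely by recursion, and its solution depends continuously on the field. Consequently $Z_N$ converges in law to the solution $Z$ of $Z=X(Z)$.

**The density.** By the same triangular structure, $z\mapsto z-X(z)$ is a volume-preserving homeomorphism. Call its inverse $z(u)$, so that $z(0)=Z$. Let $g_\eta$ be the centred Gaussian density with covariance $\eta I/2$. For a continuous $F$ with compact support in $\{\det G>0\}$,

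$$\int F(z(u))g_\eta(u)\,du=\int F(z)\,g_\eta(z-X(z))\,dz .$$

The expectation of $g_\eta(z-X(z))$ is the expression for $\rho(z)$ in (4), with $G$ replaced by $G+\eta I$. Taking expectations and letting $\eta\to0$ gives $\langle F(Z)\rangle=\int F\rho$.

The block of $G$ belonging to times $0,\dots,s$ depends only on $z_0,\dots,z_{s-1}$. Thus $\rho$ is a product of Gaussian conditional densities, one for each $z_s$ given its predecessors. Integrating from the last variable to the first gives $\int\rho=1$. No mass is left on $\{\det G=0\}$, so $Z$ has density $\rho$.

**The spectrum.** At time $s$,

$$\frac{\partial f_j}{\partial\theta_l}=-K\operatorname{Re}(Z_{N,s}e^{-i\theta_j})\,\delta_{jl}+\frac{K}{\sqrt{N-1}}\cos(\theta_l-\theta_j).\tag{5}$$

The last matrix has rank at most two. By telescoping, $M_t$ differs by rank at most $2t$ from the direct sum of the $N$ single-rotor products.

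Order the numbers $\ell(Z_N,\xi_j)$ as $\ell_{(1)}\ge\dots\ge\ell_{(N)}$. From (1),

$$\ell_{(k+2t)}\le t\lambda_k\le\ell_{(k-2t)},\qquad 2t<k\le N-2t.\tag{6}$$

Almost surely, the empirical measure of the $\xi_j$ converges to $\mu$. On that event, for every convergent sequence $z^N\to z$, the empirical law of the $\ell(z^N,\xi_j)$ converges to the law of $\ell(z,\cdot)$. The limiting quantiles are unique, so the empirical quantiles converge to them, uniformly for $z$ in compact sets. Tightness of $Z_N$ and (6) now give $Y_N(q)-Q_q(Z_N)\to0$ in probability.

**Moments.** By invariance of the uniform measure, each $Z_{N,s}$ is a normalized sum of independent, bounded, centred variables. Its moments are bounded uniformly in $N$, and its limit is standard Gaussian. Together with (3) and (6), this gives convergence of all moments.

Finally, for $z=(x,0,\dots,0)$ with $x>0$, the product of Jacobians is $S^t-Kx\cos\theta_0\,S^{t-1}P$. Hence $Q_q(z)\to\infty$ as $x\to\infty$. The continuous function $Q_q$ is not constant, and $\rho>0$ almost everywhere, so $Y(q)$ has positive variance. ∎

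A shared mean field is not enough to produce common motion, as weak coupling shows.

**Proposition 2.** *Fix $t$ and $q\in(0,1/2)$. As $K\to0$, the correlation coefficient of $Y(q)$ and $Y(1-q)$ tends to $-1$, and the sum of their skewnesses tends to $0$.*

*Proof.* The function $\ell$ depends on $K$ and $z$ only through $Kz$. The top singular value of $S^t$ is simple, and its unit singular vectors $e_L,e_R$ have positive entries. Taylor expansion for small $Kz$, and (3) otherwise, give

$$\ell=\ln\|S^t\|+KV+O(K^2|z|^2),\qquad V=-\sum_s\alpha_s\operatorname{Re}\big(z_se^{-i(\theta_0+sp_0)}\big),$$

uniformly in $\xi$. Here $\alpha_s=e_L\cdot S^{t-1-s}PS^se_R/\|S^t\|>0$.

Let $v_q(z)$ be the upper $q$-quantile of $V$. The shift $\theta_0\to\theta_0+\pi$ reverses the sign of $V$, so $v_{1-q}=-v_q$. For $z\ne0$, $V$ is a nonzero trigonometric polynomial. It is therefore positive on exactly half of the torus, and $v_q(z)>0$. Being homogeneous of degree one, $v_q$ has positive variance under $\rho_*$.

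As $K\to0$ we have $\rho\to\rho_*$ pointwise, hence in total variation. The marginals of $Z$ remain Gaussian. Therefore $K^{-1}(Y(q)-\ln\|S^t\|,\;Y(1-q)-\ln\|S^t\|)$ converges, with all moments, to $(v_q,-v_q)$ under $\rho_*$. ∎

We turn to large $K$. Put

$$L=K^{4/5},\qquad m=\lceil\sqrt L\rceil,\qquad\delta=2\pi/m,\qquad\varepsilon=K^{-2/5}\ln K,$$

and divide the circle into $m$ arcs of length $\delta$. Call $z$ *good* if $|z_s|\ge K^{-1/5}$ for all $s$. In the rest of this subsection, constants $C$ do not depend on $K$, $t$ or $z$.

The next lemma shows that a strongly driven rotor visits the arcs almost independently. Its proof follows the usual method of iterating expanded curves, as in [8].

**Lemma 3.** *Let $K$ be large and $z$ good. The angles $\theta_0,\dots,\theta_{t-1}$ of (2) can be coupled with independent uniform angles $\eta_0,\dots,\eta_{t-1}$ so that, with probability at least $1-Ct\varepsilon$, $\theta_s$ and $\eta_s$ lie in the same arc for every $s$.*

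*Proof.* Write $L_s=K|z_s|\ge L$, $\phi_s=\arg z_s$ and $\theta_{-1}=\theta_0-p_0$. The pair $(\theta_{-1},\theta_0)$ is uniform, and

$$\theta_{s+1}=2\theta_s-\theta_{s-1}+L_s\sin(\phi_s-\theta_s).$$

For an arc $I$, let

$$c_s(I)=\min_{\theta\in I}|\cos(\theta-\phi_s)|,\qquad w_s(I)=\max\{0,\,1-7\delta/c_s(I)\}.$$

We claim that

$$\mu(\theta_0\in I_0,\dots,\theta_{t-1}\in I_{t-1})\ge m^{-t}\prod_{s<t-1}w_s(I_s).\tag{7}$$

A *strand over $I$* is a probability measure on a $C^1$ graph $\theta_{s-1}=g(\theta_s)$, with $\theta_s\in I$ and $|g'|\le1$, that projects to the uniform measure on $I$. The initial measure restricted to $\theta_0\in I_0$ is a mixture of strands of total mass $1/m$. By induction, (7) follows if the image of a strand over $I$ dominates, over every arc $I'$, a combination of strands of total mass $w_s(I)/m$.

We may assume $c=c_s(I)>7\delta$. On the strand,

$$\theta_{s+1}=\Phi(\theta_s),\qquad\Phi(u)=2u-g(u)+L_s\sin(\phi_s-u).$$

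Since $\delta\ge\pi/\sqrt L$,

$$1\le L_sc-3\le|\Phi'|\le L_s(c+\delta)+3 .$$

The lifted interval $\Phi(I)$ therefore contains at least $(L_sc-3)/m-2$ complete lifts of $I'$. Each gives a graph $\theta_s=\Phi^{-1}(\theta_{s+1})$ of slope at most one. On that graph the image measure dominates a strand of mass $1/[L_s(c+\delta)+3]$. The total mass is at least

$$\frac1m\,\frac{L_sc-3-2m}{L_sc+L_s\delta+3}\ge\frac1m\Big(1-\frac{\delta+(6+2m)/L_s}{c}\Big)\ge\frac{w_s(I)}m,$$

because $(6+2m)/L_s\le16/\sqrt L\le6\delta$. This proves (7).

The average of $1-w_s(I)$ over the arcs is at most $C\delta\ln(1/\delta)\le C\varepsilon$. The right sides of (7) therefore sum to at least $1-Ct\varepsilon$, and none exceeds $m^{-t}$. So the sequence of arcs is within total variation distance $Ct\varepsilon$ of an independent uniform sequence. A maximal coupling completes the proof. ∎

**Theorem 4 (common motion).** *Fix $q_0\in(0,1/2)$. Let $K$ be large and $1\le t\le K^{1/8}$.*

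*(a) There are nonrandom numbers $b(q)$, depending on $K$ and $t$, such that with probability at least $1-tK^{-2/5}$,*

$$\Big|Y(q)-b(q)-\sum_{s<t}\ln|Z_s|\Big|\le Ct\sqrt\varepsilon\qquad\text{for all }q\in[q_0,1-q_0].\tag{8}$$

*(b) The total variation distance between $\rho$ and $\rho_*$ is at most $Ct^3\varepsilon$.*

*(c) Fix $n\ge2$ and let $t\le K^{1/(3n+6)}$. For all $q_1,\dots,q_n\in[q_0,1-q_0]$, the joint cumulant is*

$$\operatorname{cum}\big(Y(q_1),\dots,Y(q_n)\big)=\frac{(-1)^n(n-1)!\,\zeta(n)}{2^n}\;t\,\big[1+O(K^{-1/32})\big],\tag{9}$$

*where $\zeta$ is Riemann's function. The constants depend only on $q_0$ and $n$.*

The error bounds in (a) and (b) tend to zero throughout the stated range. By (c), the correlation coefficient of any two bulk exponents tends to one. In every bulk direction,

$$\operatorname{Var}\lambda\simeq\frac{\pi^2}{24\,t},\qquad\kappa_3\simeq-\frac{12\sqrt6\,\zeta(3)}{\pi^3\sqrt t}\approx-\frac{1.14}{\sqrt t},\qquad\kappa_4\simeq\frac{12}{5t},\tag{10}$$

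with relative error $O(K^{-1/32})$ in the time ranges of (c). By Theorem 1, these estimates also hold for all sufficiently large finite $N$, given $K$, $t$ and the directions.

*Proof.* **(a)** Each $Z_s$ is standard Gaussian, so $Z$ is good with probability at least $1-tK^{-2/5}$. Fix a good $z$ and use the coupling of Lemma 3. Put

$$x_s=\frac{\delta}{|\cos(\eta_s-\phi_s)|},\qquad\Delta=\sum_sx_s,\qquad\beta=\sqrt{t\varepsilon}.$$

For large $K$ we have $\beta\le1/10$. Since $\langle\min(1,x_s)\rangle\le C\varepsilon$, Markov's inequality gives $\Pr(\Delta>\beta)\le C\beta$. Hence, with probability at least $1-C\beta$, the coupling succeeds and $\Delta\le\beta$.

On this event,

$$\Big|\ln\Big|\frac{\cos(\theta_s-\phi_s)}{\cos(\eta_s-\phi_s)}\Big|\Big|\le2x_s,\qquad\frac1{|a_s|}\le x_s .$$

We now make Chirikov's product approximation [15] quantitative. Write $A_s=-a_s(P-S/a_s)$. We have $P^2=P$, and in the maximum row-sum norm $\|P\|_\infty=1$ and $\|S\|_\infty=2$. Expanding the ordered product gives

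$$\Big\|\prod_s(P-S/a_s)-P\Big\|_\infty\le e^{2\Delta}-1.$$

The Euclidean operator norm of $P$ is $\sqrt2$. Therefore, on the same event,

$$\ell=\sum_s\ln(K|z_s|)+\tfrac12\ln2+U+O(\beta),\qquad U=\sum_s\ln|\cos(\eta_s-\phi_s)|.$$

The law of $U$ does not depend on $z$. If $u(q)$ is its upper $q$-quantile, then

$$u(q+C\beta)-C\beta\le Q_q(z)-\sum_s\ln(K|z_s|)-\tfrac12\ln2\le u(q-C\beta)+C\beta.\tag{11}$$

It remains to control $u$. Each summand of $U$ has finite variance and density $\frac2\pi e^y(1-e^{2y})^{-1/2}$ on $y<0$. This density lies in $L^{3/2}$, so its triple convolution is bounded.

Gnedenko's local limit theorem [16] states that, for independent identically distributed variables of finite variance with a bounded density for some partial sum, the densities of the standardized sums converge uniformly to the Gaussian density. Thus, for large $t$, the density of $U$ is at least $c/\sqrt t$ between $u(1-q_0/2)$ and $u(q_0/2)$, with $c=c(q_0)>0$. For each of the finitely many remaining $t$, the density is at least $(2/\pi)^te^y|y|^{t-1}/(t-1)!$, which gives the same conclusion.

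So $u$ has Lipschitz constant $C\sqrt t$ on $[q_0/2,1-q_0/2]$. Now (11) gives (8), with

$$b(q)=t\ln K+\tfrac12\ln2+u(q).$$

**(b)** For good $z$, Lemma 3 shows that every entry of $G(z)-I$ is $O(t\varepsilon)$. Thus $\|G-I\|\le Ct^2\varepsilon\le1/2$. Since $G$ is positive definite with unit diagonal, $\det G\le1$. Hence

$$\rho(z)\ge\rho_*(z)\exp(-2\|G-I\|\,|z|^2)\ge\rho_*(z)\,(1-Ct^2\varepsilon|z|^2).$$

The set of $z$ that are not good has $\rho_*$-measure at most $tK^{-2/5}$. Also $\int|z|^2\rho_*=t$. Therefore $\int(\rho_*-\rho)_+\le Ct^3\varepsilon$.

**(c)** Couple $Z$ maximally with a vector $Z^*$ of density $\rho_*$. Put $d=\langle\ln|Z^*_0|\rangle$ and

$$D=\sum_s(\ln|Z_s^*|-d),\qquad D_i=Y(q_i)-b(q_i)-td .$$

By (a) and (b), outside an event of probability $Ct^3\varepsilon$ we have $|D_i-D|\le Ct\sqrt\varepsilon\le1$.

For every fixed $p$, independence gives $\|D\|_p\le C\sqrt t$. The bound (3), together with $|u(q)|\le Ct$, gives $\|D_i\|_p\le Ct\ln K$.

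Apply Hölder's inequality on the exceptional event, where it yields the factor $(Ct^3\varepsilon)^{31/32}$. For $j\le n$ we obtain

$$\big|\langle D_{i_1}\cdots D_{i_j}\rangle-\langle D^j\rangle\big|\le C\big(t^{(j+1)/2}\sqrt\varepsilon+t^{j+3}K^{-3/8}\big).$$

For $t\le K^{1/(3n+6)}$ the right side is $O(t^{j/2})$, as is $\langle D^j\rangle$. An $n$-th cumulant is a fixed linear combination of products of moments of total order $n$. The cumulant in (9) therefore differs from that of $D$ by at most

$$C\big(t^{(n+1)/2}\sqrt\varepsilon+t^{n+3}K^{-3/8}\big)\le Ct\big(K^{-1/30}\sqrt{\ln K}+K^{-1/24}\big).$$

Finally, $|Z_0^*|^2$ is exponentially distributed, so $\langle|Z^*_0|^x\rangle=\Gamma(1+x/2)$. The coefficient of $y^n$ in $\ln\Gamma(1+y)$ is $(-1)^n\zeta(n)/n$ for $n\ge2$. The $n$-th cumulant of $D$ is thus exactly the main term of (9). ∎

Equation (8) identifies the mechanism. The left tail comes from passages near the ordered states with $Z=0$. There the force vanishes and the matrix (5) has rank at most two. Each passage lowers all bulk exponents at once and by the same amount. The fluctuations of a single rotor, studied in [1], only shape the nonrandom profile $b(q)$.

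By (b), these passages are almost independent in time. Equal negative skewnesses therefore do not by themselves show that trajectories are trapped for long times.

### 4.2. The local coupling

To display the dependence on the range, consider for $1\le r<N/2$

$$f_j=\frac K{\sqrt r}\sum_{1\le|l|\le r}\sin(\theta_{j+l}-\theta_j).$$

The LC is the case $r=1$. Put $\Lambda=\ln(2+6K\sqrt r)$, and let $h=N^{-1}\sum_k\lambda_k$ be the mean exponent.

**Theorem 5.** *(a) For all $K$, $t$, $N$ and $r$,*

$$\frac1N\sum_{k=1}^N\operatorname{Var}\lambda_k\le5\Lambda^2\,t\sqrt{r/N}.$$

*(b) For the LC and any fixed $K>0$ and $t\ge1$, the variance of $h$ lies between two positive multiples of $1/N$ for large $N$. Moreover, $\kappa_n(h)=O(N^{-1/6})$ for every $n\ge3$.*

By (a), the spectrum self-averages at fixed $K$ and $t$ whenever $r=o(N/\ln^4N)$. This contrasts with Theorem 1.

Part (b) excludes a skewed motion common to the whole LC spectrum as $N\to\infty$. Indeed, if all standardized exponents were uniformly close in $L^3$ to one variable, the standardized $h$ would be close to it too.

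*Proof.* We combine (1) with concentration inequalities, a standard device for random matrices [17]. Since $\|Df\|\le4K\sqrt r$, we have $0\le\lambda_k\le\Lambda$. The state of site $j$ at time $t$ depends only on the ICs within distance $rt$. The same is true of the two corresponding rows of $M_t$.

**(a)** Let $\nu(a)=\#\{k\le N:\lambda_k>a\}$ for $a\ge0$. Divide the ring into at most $2N/r$ blocks of at most $r$ consecutive sites. Changing the ICs of one block alters at most $6rt$ rows of $M_t$. By (1), it alters $\nu(a)$ by at most $6rt$.

The Efron–Stein inequality [18] bounds the variance of a function of independent blocks by half the sum of the mean squared changes under resampling of each block. It gives $\operatorname{Var}\nu(a)\le36Nrt^2$.

Let primes denote an independent copy. Because both spectra are ordered,

$$\sum_k|\lambda_k-\lambda_k'|=\int_0^\Lambda|\nu(a)-\nu'(a)|\,da .$$

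The expectation of this is at most $\Lambda t\sqrt{72Nr}$. Now use $\operatorname{Var}\lambda_k\le\frac12\Lambda\langle|\lambda_k-\lambda'_k|\rangle$.

**(b)** Put $H=Nth=t\int_0^\Lambda\nu(a)\,da$. Cut the ring into $J$ arcs of at least three sites, and close each arc into its own ring with the same ICs. Call the corresponding quantities $H_1,\dots,H_J$. They are independent. At most $4tJ$ rows of the Jacobian change, so

$$\Big|H-\sum_iH_i\Big|\le4t^2\Lambda J.\tag{12}$$

Changing one IC changes any of these quantities by at most $6t^2\Lambda$. By the bounded differences inequality [18], a ring of $N'$ sites therefore has centred $L^p$ norms $O(\sqrt{N'})$. In particular $\operatorname{Var}H=O(N)$.

Choose $J=\lfloor N^{1/3}\rfloor$ nearly equal arcs. For $n\ge3$, the $n$-th cumulant of $\sum_iH_i$ is

$$O\big(J(N/J)^{n/2}\big)=O(N^{n/2-1/6}).$$

By (12), that of $H$ differs from it by $O(JN^{(n-1)/2})$, which is of the same order. It remains to prove $\operatorname{Var}H\ge cN$.

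Consider a ring of $B$ sites, where $B$ is a multiple of four, and two of its fixed points with $p=0$.

- At $\theta_j=j\pi/2$ we have $Df=0$, so $H=B\ln\|S^t\|$.
- At $\theta_j=j\pi$ the symmetric matrix $Df$ has eigenvalues $\omega_l=4K\sin^2(\pi l/B)$, so $H=\sum_l\ln\|(S+\omega_lP)^t\|$.

The matrices $S$ and $P$ are nonnegative, and the top singular vectors of $S^t$ are positive. Hence $\|(S+\omega P)^t\|>\|S^t\|$ for $\omega>0$, and this norm is nondecreasing in $\omega\ge0$. At least half of the $\omega_l$ are at least $2K$. The two values of $H$ therefore differ by at least $c_1B$, with $c_1=c_1(K,t)>0$.

Fix $B$ with $c_1B\ge16t^2\Lambda+2$. In a large ring, apply (12) with $J=2$ to a block of $B$ sites and its complement. By continuity, there are two fixed open sets of block ICs for which the values of $H$ differ by at least one, whatever the other ICs are.

The conditional expectation of $H$ given that block thus has variance at least some $c_2>0$, independent of $N$. The centred conditional expectations given disjoint blocks are mutually orthogonal projections of $H$. Hence $\operatorname{Var}H\ge c_2\lfloor N/B\rfloor$. ∎

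The first fixed point in this proof is the marginal twisted state familiar from oscillator rings [19]. It also gives a long-time statement that includes $N=4$: for every $K$ there is a power-law trap acting on all directions together.

**Proposition 6.** *For the LC, let $N$ be a multiple of four and $K>0$. There is $c>0$ such that, for all large $t$,*

$$\Pr\Big(\lambda_1\le\frac{5+\ln t}{t}\Big)\ge c\,t^{-5(N-1)} .$$

*Proof.* Write $\theta_{j+1}-\theta_j=\pi/2+u_j$. Then

$$u_j(s+1)-2u_j(s)+u_j(s-1)=K\,[\cos u_{j+1}(s)-2\cos u_j(s)+\cos u_{j-1}(s)].$$

Let $d=1/(2Kt^2)$. While all $|u_j|\le d$, the right side has modulus at most $Kd^2$.

The ICs with $|u_j(0)|\le d/4$ and $|p_{j+1}(0)-p_j(0)|\le d/(4t)$ for all $j$ have measure at least $c'(d^2/t)^{N-1}$. For these ICs, induction gives

$$|u_j(s)|\le d/2+Kd^2t^2=d,\qquad s\le t.$$

Hence $\|Df\|\le4Kd=2/t^2$ along the orbit. In the tangent coordinates $(\delta\theta,\,t\,\delta p)$, each step has norm at most $1+5/t$. Thus $\|M_t\|\le e^5t$. ∎

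Suppose that $\liminf_{t\to\infty}\langle\lambda_k\rangle>0$ and $\operatorname{Var}\lambda_k=O(1/t)$. Proposition 6 then forces the standardized even moments of order above $10(N-1)$ to diverge. So for $N=4$ there is no $K$ at which a positive exponent has both a variance of order $1/t$ and asymptotically Gaussian cumulants of all orders. This remains true where the skewness in [3] indicates a chaotic regime.

## 5. Conclusions

For many globally coupled maps at strong coupling, common motion is an asymptotic identity between random variables. Every bulk FTLE equals a constant plus the time average of $\ln|Z_s|$. This fixes all joint cumulants and links the two diagnostics compared in [3], the FTLE distribution and the order parameter.

For large lattices, the question of [3] about the coupling has a definite answer. The common fluctuation survives the thermodynamic limit with global coupling. With local coupling the spectrum self-averages and the mean exponent becomes Gaussian. The coupling strength matters as well, since weak global coupling makes the two halves of the spectrum move in opposite directions.

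These results have limits. Theorems 1 and 4 concern the bulk and take $N\to\infty$ first, and Theorem 4 restricts $t$ to a small power of $K$, which we have not optimized. A skewness of order $t^{-1/2}$ would be negligible at the $10^6$ iterations used in [3], so (10) does not conflict with those simulations. We have not proved the equality of skewnesses observed there for $N=4$ and moderate $K$, which is attributed to long trapping. That case, and the limit $t\to\infty$ of Theorem 1 at fixed $K$, remain open.

## References

[1] S. Tomsovic, A. Lakshminarayan, Phys. Rev. E 76 (2007) 036207.

[2] C. Manchein, M.W. Beims, J.M. Rost, Chaos 22 (2012) 033137.

[3] C. Manchein, M.W. Beims, J.M. Rost, Physica A 400 (2014) 186, arXiv:1401.1453.

[4] K. Kaneko, T. Konishi, Phys. Rev. A 40 (1989) 6130; Physica D 71 (1994) 146; T. Konishi, K. Kaneko, J. Phys. A 25 (1992) 6283.

[5] R.M. da Silva, C. Manchein, M.W. Beims, E.G. Altmann, Phys. Rev. E 91 (2015) 062907.

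[6] R.M. da Silva, C. Manchein, M.W. Beims, arXiv:1903.08300.

[7] P.V. Kuptsov, A. Politi, arXiv:1102.3141.

[8] A. Blumenthal, arXiv:1710.09058.

[9] A. Blumenthal, J. Xue, Y. Yang, arXiv:2004.10626.

[10] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026), github.com/openai/math; S. Slijepčević, arXiv:2611.09361.

[11] R. Cheng, arXiv:2608.25772; M. Ahmad, M. Tanzi, arXiv:2609.27484.

[12] K.A. Takeuchi, H. Chaté, F. Ginelli, A. Politi, A. Torcini, arXiv:1103.4536; F. Ginelli, K.A. Takeuchi, H. Chaté, A. Politi, A. Torcini, arXiv:1109.6452.

[13] X. Erny, E. Löcherbach, D. Loukianova, arXiv:1909.02925.

[14] R.A. Horn, C.R. Johnson, *Topics in Matrix Analysis*, Cambridge University Press, 1991, Section 3.3.

[15] B.V. Chirikov, Phys. Rep. 52 (1979) 263.

[16] V.V. Petrov, *Sums of Independent Random Variables*, Springer, 1975, Chapter VII.

[17] A. Guntuboyina, H. Leeb, Electron. Commun. Probab. 14 (2009) 334.

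[18] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013, Theorems 3.1 and 6.2.

[19] D.A. Wiley, S.H. Strogatz, M. Girvan, Chaos 16 (2006) 015103.
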